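# A short proof that Fubini iterates of p-points have basic Tukey reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen proved that every monotone cofinal map on a countable Fubini iterate of p-points is generated, below some tree, by a monotone, end-extension preserving finitary map. We prove this in about a page, directly from the definition of a p-point and without induction on rank. Her theorem on ultrafilters Tukey below such iterates follows in a few lines, in a stronger form. We also prove her continuity theorem for ultrafilters Tukey below a p-point. The accompanying claim of uniform continuity fails under CH, and we correct it.

## 1. Statements and background

### Notation

We identify $n$ with $\{0,\dots,n-1\}$. *Monotone* means $\subseteq$-preserving. A subset $\mathcal C$ of an ultrafilter is *cofinal* if every member of the ultrafilter contains a member of $\mathcal C$. A map is *cofinal* if it takes cofinal sets to cofinal sets. Tukey reducibility $\mathcal V\le_T\mathcal U$ is equivalent to the existence of a monotone map $\mathcal U\to\mathcal V$ with cofinal range [DT, Facts 5 and 6].

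A *p-point* is a nonprincipal ultrafilter $\mathcal W$ on $\omega$ such that, for any $X_0,X_1,\ldots\in\mathcal W$, there is $X\in\mathcal W$ with every $X\setminus X_n$ finite.

A *front* on an infinite set $I\subseteq\omega$ is a family $B$ of finite subsets of $I$, none a proper initial segment of another, such that every infinite subset of $I$ has an initial segment in $B$. Fix a front $B$ on $\omega$, and let $\hat B$ be the set of initial segments of its members. The nodes in $\hat B\setminus B$ are *interior*. If $c$ is interior, then $c\cup\{l\}\in\hat B$ for every $l>\max c$, where $\max\emptyset=-1$.

A *tree* is a possibly empty subset of $\hat B$ closed under initial segments. For a tree $T$ and a set $A\subseteq\hat B$, put
$$
[T]=T\cap B,\qquad
\operatorname{succ}_T(c)=\{l>\max c:c\cup\{l\}\in T\},\qquad
A|n=\{a\in A:a\subseteq n\}.
$$
Each $A|n$ is finite.

Attach a p-point $\mathcal U_c$ to each interior node $c$. Let $\mathfrak T$ be the family of nonempty trees $T$ such that $\operatorname{succ}_T(c)\in\mathcal U_c$ for every interior $c\in T$. This family contains $\hat B$ and is closed under finite intersections. The sets $[T]$, for $T\in\mathfrak T$, generate an ultrafilter $\mathcal U$ on $B$.

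The *Fubini iterates of p-points* are obtained from p-points by repeatedly forming
$$
\lim_{n\to\mathcal W}\mathcal W_n=\bigl\{A:\{n:\{x:(n,x)\in A\}\in\mathcal W_n\}\in\mathcal W\bigr\},
$$
where $\mathcal W$ is a p-point and the $\mathcal W_n$ are earlier iterates.

Up to isomorphism, each iterate is an ultrafilter $\mathcal U$ as above, with a front on any prescribed tail of $\omega$. For a p-point, use the singletons. For $\lim_{n\to\mathcal W}\mathcal W_n$, represent $\mathcal W_n$ on a front $B_n$ on $\omega\setminus(n+1)$. Take all sets $\{n\}\cup b$ with $n$ in the prescribed tail and $b\in B_n$, and attach $\mathcal W$ to the root. A set then contains some $[T]$ exactly when its $n$th section belongs to $\mathcal W_n$ for $\mathcal W$-many $n$.

### The main theorem

References to [D] use the numbering of its arXiv version.

**Theorem 1** (Dobrinen [D, Theorem 4.4]). *Let $\mathcal U$ be as above, and let $f:\mathcal U\to\mathcal P(\omega)$ be monotone. There are $S\in\mathfrak T$, integers $n_0<n_1<\cdots$, and monotone maps $\hat f_k:\mathcal P(S|n_k)\to\mathcal P(k)$ such that:*

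* (a) *$\hat f_k(A|n_k)=\hat f_m(A|n_m)\cap k$ for all $A\subseteq S$ and $k<m$;*
* (b) *$f([T])=\bigcup_k\hat f_k(T|n_k)$ for all $T\in\mathfrak T$ with $T\subseteq S$.*

When sets are identified with characteristic functions, the $\hat f_k$ are the levels of a *monotone basic map generating $f$* in the sense of [D]. Thus Fubini iterates of p-points have monotone basic Tukey reductions. We do not assume that $f$ is cofinal in an ultrafilter.

### Previous proofs

Dobrinen and Todorcevic proved the case of one p-point [DT, Theorem 20]. Raghavan and Shelah used the p-point game to obtain a related representation in that case [RS, Lemma 29]. Raghavan obtained finitary maps for all basically generated ultrafilters [RT, Lemma 16], but these need not generate the given map.

Dobrinen's proof of Theorem 1, first circulated in [D0], has three stages:

1. Construct nested trees that decide finite parts of $f$.
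2. Use a recursion over the nodes to construct "meshing functions", which align gaps in the successor sets.
3. Use induction on the rank of the front to thin the tree again and find common cut-off points.

Benhamou and Dobrinen [BD] describe this proof as "rather long". Working over measurable cardinals, they treat finite Fubini products through a continuity theorem for finite Cartesian products. I know of no other proof for arbitrary fronts.

### What is new

Our proof replaces the second and third stages by a single pseudo-intersection, and replaces the first by independent choices of witnesses. The idea is to choose the set $N$ of cut-off points *before* the successor sets. Each node imposes one requirement on $N$, and that requirement survives both shrinking $N$ and adding finitely many points to it. The countably many requirements can therefore be met at once, whatever the shape of the tree.

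Several ingredients have antecedents. Lemma 2 combines the fact that p-points are basic directed orders in the sense of Solecki and Todorcevic ([ST]; [DT, Theorem 14]) with the diagonal argument of [DT, Theorem 16]. We prove it in full. Choosing witnesses and showing that they contain the relevant sets or trees is the strategy of [DT] and [D]. The envelope $\psi$ below is the tree version of the map in [RT, Definition 7].

Sections 3 and 4 treat the other two principal results of [D].

* Theorem 3 gives [D, Theorem 6.3], with the additional conclusion that the finitary maps are monotone.
* Theorem 4 gives the continuity conclusion of [D, Theorem 2.6], for every ultrafilter. It also shows that the stronger "basic" conclusion of [D, Theorems 2.5 and 2.6] holds exactly for p-points, so that those two statements need correction.

## 2. Proof of the main theorem

**Lemma 2.** *Let $(\mathcal W_i)$ be a countable family of p-points, and suppose that $n\subseteq X_{i,n}\in\mathcal W_i$ for all $i$ and all $n<\omega$. Then there is an infinite $N\subseteq\omega$ such that $\bigcap_{n\in N}X_{i,n}\in\mathcal W_i$ for every $i$.*

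*Proof.* First fix $i$ and an infinite $M\subseteq\omega$. Choose $X\in\mathcal W_i$ such that each $E_n=X\setminus X_{i,n}$ is finite. Since $E_n\cap n=\emptyset$, the sets $E_n$ are pairwise disjoint along some infinite subset of $M$. Split that subset into two infinite parts. The two corresponding unions of the $E_n$ are disjoint, so one part $M'$ satisfies $\bigcup_{n\in M'}E_n\notin\mathcal W_i$. Hence
$$
\bigcap_{n\in M'}X_{i,n}\ \supseteq\ X\setminus\bigcup_{n\in M'}E_n\ \in\ \mathcal W_i .
$$

Apply this for $i=0,1,\dots$ in turn to obtain infinite sets $N_0\supseteq N_1\supseteq\cdots$ with $\bigcap_{n\in N_i}X_{i,n}\in\mathcal W_i$. Any infinite $N$ with every $N\setminus N_i$ finite is as required, because filters are closed under finite intersections. ∎

*Proof of Theorem 1.* For every tree $T$, define
$$
\psi(T)=\bigcap\{f([R]):T\subseteq R\in\mathfrak T\}.
$$
Then $\psi$ is monotone, and $\psi(T)=f([T])$ for $T\in\mathfrak T$.

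**Choose witnesses.** For each $n$, each tree $t\subseteq\hat B|n$, and each $j\in n\setminus\psi(t)$, choose $R\in\mathfrak T$ with $t\subseteq R$ and $j\notin f([R])$. Call it the *witness for $(n,t,j)$*. Let $\mathcal R_n$ be the finite set of witnesses chosen for $n$.

**Choose the tree.** For interior $c$, put
$$
X_{c,n}=n\cup\bigcap\{\operatorname{succ}_R(c):R\in\mathcal R_n,\ c\in R\}\in\mathcal U_c ,
$$
where an empty intersection means $\omega$. By Lemma 2 there is an infinite $N$ such that $X_c=\bigcap_{n\in N}X_{c,n}\in\mathcal U_c$ for every interior $c$. Let $S\in\mathfrak T$ be the tree grown from the root by the rule
$$
\operatorname{succ}_S(c)=\{l\in X_c:l>\max c\}\qquad(c\in S\text{ interior}).
$$

For every tree $T\subseteq S$, every $n\in N$, and every $R\in\mathcal R_n$, we claim that
$$
T|n\subseteq R\quad\Longrightarrow\quad T\subseteq R. \tag{1}
$$
Argue by induction on the length of a node of $T$. The root belongs to $R$. Suppose that $c\cup\{l\}\in T$, where $l>\max c$ and $c\in R$. If $l<n$, then $c\cup\{l\}\in T|n\subseteq R$. If $l\ge n$, then $l\in X_{c,n}\setminus n\subseteq\operatorname{succ}_R(c)$. This proves (1).

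**Read off the finitary maps.** For every tree $T\subseteq S$ and every $n\in N$,
$$
\psi(T)\cap n=\psi(T|n)\cap n. \tag{2}
$$
Indeed, $\supseteq$ holds by monotonicity. Conversely, if $j\in n\setminus\psi(T|n)$, then the witness for $(n,T|n,j)$ contains $T$ by (1), so $j\notin\psi(T)$.

Enumerate $N$ as $n_0<n_1<\cdots$. For $A\subseteq S$, let $A^\circ$ be the largest tree contained in $A$. It consists of the nodes all of whose initial segments belong to $A$, so $(A|n)^\circ=A^\circ|n$. Define
$$
\hat f_k(a)=\psi(a^\circ)\cap k\qquad(a\subseteq S|n_k).
$$
These maps are monotone. Since $k\le n_k$, equation (2) gives
$$
\hat f_k(A|n_k)=\psi(A^\circ)\cap k\qquad\text{for every }A\subseteq S.
$$
This implies (a). It also implies (b), since $\psi(T^\circ)=f([T])$ for $T\in\mathfrak T$. ∎

The proof never uses the well-foundedness of $\hat B$. It applies equally to monotone maps on the corresponding trees in $[\omega]^{<\omega}$, with a p-point attached to every node.

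## 3. Ultrafilters below a Fubini iterate

**Theorem 3.** *Let $\mathcal V$ be an ultrafilter on $\omega$ that is Tukey reducible to a Fubini iterate of p-points, and let $h:\mathcal V\to\mathcal P(\omega)$ be monotone. There are a cofinal set $\mathcal D\subseteq\mathcal V$ and monotone maps $\hat h_m:\mathcal P(m)\to\mathcal P(m)$ such that*
$$
h(Y)=\bigcup_m\hat h_m(Y\cap m)\qquad(Y\in\mathcal D).
$$
*In particular, $\mathcal V$ has finitely generated Tukey reductions in the sense of [D, Definition 6.2].*

*Proof.* Represent the iterate as $\mathcal U$, and let $p:\mathcal U\to\mathcal V$ be monotone with cofinal range. Carry out the construction of Section 2 for $f=h\circ p$. The set
$$
\mathcal D=\{p([T]):T\in\mathfrak T,\ T\subseteq S\}
$$
is cofinal in $\mathcal V$. For each $j$, fix $n\in N$ with $n>j$, and define the finite family
$$
\mathcal Z_j=\{p([R]):R\in\mathcal R_n,\ j\notin f([R])\}.
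$$
For $Y=p([T])$ with $T\in\mathfrak T$ and $T\subseteq S$, we have
$$
j\notin h(Y)\quad\Longleftrightarrow\quad Y\subseteq Z\text{ for some }Z\in\mathcal Z_j. \tag{3}
$$
The implication from right to left follows from the monotonicity of $h$. Conversely, if $j\notin h(Y)=\psi(T)$, then $j\notin\psi(T|n)$. The witness $R$ for $(n,T|n,j)$ contains $T$ by (1), so $Y\subseteq p([R])\in\mathcal Z_j$.

Now define the monotone maps
$$
\hat h_m(s)=\{j<m:s\not\subseteq Z\text{ for every }Z\in\mathcal Z_j\}.
$$
Since $\mathcal Z_j$ is finite, $Y$ is contained in none of its members exactly when the same is true of $Y\cap m$ for some $m>j$. The theorem follows from (3). ∎

## 4. Continuity on the original base set

This section is not needed for the preceding proofs. It concerns the Cantor topology on $\mathcal P(\omega)$, with no trees involved.

Following [D, Definitions 1.2 and 2.2], an ultrafilter $\mathcal V$ on $\omega$ has *continuous Tukey reductions* if every monotone cofinal map $h$ from $\mathcal V$ to an ultrafilter has a continuous restriction to some cofinal $\mathcal C\subseteq\mathcal V$. It has *basic Tukey reductions on $\omega$* if the restriction can be made uniformly continuous. This means that there are $k_0<k_1<\cdots$ such that $Y\cap k_m$ determines $h(Y)\cap m$ for $Y\in\mathcal C$.

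Theorem 2.6 of [D] asserts both properties for every ultrafilter Tukey below a p-point. Both are trivial for principal ultrafilters. For the others, the situation is as follows.

**Theorem 4.** *Let $\mathcal V$ be a nonprincipal ultrafilter on $\omega$.*

* (i) *Every monotone $h:\mathcal V\to\mathcal P(\omega)$ has a continuous restriction to a cofinal subset of $\mathcal V$.*
* (ii) *$\mathcal V$ has basic Tukey reductions on $\omega$ if and only if it is a p-point.*

*Proof.* If $\mathcal V$ is a p-point, apply Theorem 1 to a monotone $h$, using the front of singletons. It gives $X\in\mathcal V$ such that $Y\cap n_k$ determines $h(Y)\cap k$ for all $Y\in\mathcal V$ contained in $X$. This proves both assertions for p-points.

Suppose that $\mathcal V$ is not a p-point. Take a sequence $\omega=X_0\supseteq X_1\supseteq\cdots$ in $\mathcal V$ witnessing this, with $\bigcap_iX_i=\emptyset$. Call the sets $P_i=X_i\setminus X_{i+1}$ *columns*. They partition $\omega$, none belongs to $\mathcal V$, and every member of $\mathcal V$ meets some column in an infinite set. By removing that column, we see that it also meets a second column in an infinite set.

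*Proof of (i).* We encode $h(Y)$ in the way two columns of $Y$ interleave. Let $\mathcal G$ consist of the sets $Y$ whose least and second least elements lie in distinct columns $P$ and $Q$, respectively, and for which $Y\cap(P\cup Q)$ is infinite. Enumerate this intersection as $e_0<e_1<\cdots$, and put
$$
\delta(Y)=\{j:e_{3j+2}\in Q\}.
$$
The map $\delta$ is continuous on $\mathcal G$, since $Y\cap(e_{3j+2}+1)$ decides whether $j\in\delta(Y)$. It therefore suffices to find, inside each $A\in\mathcal V$, a set $Y\in\mathcal V\cap\mathcal G$ with $h(Y)=\delta(Y)$.

Choose distinct columns $P,Q$ that meet $A$ in infinite sets, and choose $e_0<e_1$ with $e_0\in A\cap P$ and $e_1\in A\cap Q$. Put
$$
A^*=\{x\in A\setminus(P\cup Q):x>e_1\}\in\mathcal V,\qquad L_0=A\cap(P\cup Q).
$$
Call a subset of $L_0$ *large* if it meets both $P$ and $Q$ in infinite sets. We construct large sets $L_0\supseteq L_1\supseteq\cdots$ and an increasing sequence $(e_i)$. At stage $j$ we have $L_j$ and $s_j=\{e_0,\dots,e_{3j+1}\}$.

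* If some large $L\subseteq L_j$ satisfies $j\notin h(A^*\cup s_j\cup L)$, let $L_{j+1}$ be such an $L$ and choose $e_{3j+2}\in L_{j+1}\cap P$.
* Otherwise, let $L_{j+1}=L_j$ and choose $e_{3j+2}\in L_{j+1}\cap Q$.

In either case, finish the stage by choosing $e_{3j+3}\in L_{j+1}\cap P$ and $e_{3j+4}\in L_{j+1}\cap Q$.

Let $Y=A^*\cup\{e_i:i<\omega\}$. Then $Y\subseteq A$ and $Y\in\mathcal V\cap\mathcal G$. For each $j$ we have $Y=A^*\cup s_j\cup L'$, where $L'=\{e_i:i\ge3j+2\}$ is a large subset of $L_{j+1}$. In the first case, monotonicity gives $j\notin h(Y)$. In the second, the case hypothesis gives $j\in h(Y)$. Thus $h(Y)=\delta(Y)$.

*Proof of (ii).* Let $\pi(x)=i$ for $x\in P_i$. Then $h(A)=\pi[A]$ is a monotone cofinal map from $\mathcal V$ to the ultrafilter $\{Z:\pi^{-1}[Z]\in\mathcal V\}$. Suppose that $h$ is uniformly continuous on a cofinal set $\mathcal C$, as witnessed by $(k_m)$.

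The set $E=\bigcup_i(P_i\cap k_{i+1})$ meets each column in a finite set, so $E\notin\mathcal V$. Choose $A\in\mathcal C$ disjoint from $E$, and let $j=\min\pi[A]$. Every $x\in A$ satisfies $x\ge k_{\pi(x)+1}\ge k_{j+1}$. Now choose $A'\in\mathcal C$ with $A'\subseteq A\setminus P_j$. Then
$$
A\cap k_{j+1}=A'\cap k_{j+1}=\emptyset,\qquad j\in h(A)\setminus h(A'),
$$
a contradiction. ∎

**The correction to [D].** Let $\mathcal W$ be a Ramsey ultrafilter. Such ultrafilters exist under CH and are p-points. Put $\mathcal V=\lim_{n\to\mathcal W}\mathcal W$. The map
$$
X\mapsto\{(a,b)\in X\times X:a<b\}
$$
is monotone from $\mathcal W$ into $\mathcal V$, and its range is cofinal by the Ramsey property. Hence $\mathcal V\le_T\mathcal W$, as is known from [DT]. However, the sets $(\omega\setminus n)\times\omega$ show that $\mathcal V$ is not a p-point. By Theorem 4(ii), no copy of $\mathcal V$ on $\omega$ has basic Tukey reductions on $\omega$. Dobrinen's Proposition 4.1 already excludes *monotone* basic representations for this ultrafilter.

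Thus the "basic" conclusion of [D, Theorem 2.6] fails under CH. So does that of [D, Theorem 2.5], whose hypotheses hold for every p-point. The gap is in Claim 2 of the proof of Theorem 2.5, where a bound established at one point is used throughout a neighbourhood of that point. The continuity conclusion, which is the one stated for p-points in the abstract of [D], is true by Theorem 4(i).
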